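\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{klc}{Kotani-Last Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\renewcommand{\Im}{\mathrm{Im} \, }
\renewcommand{\Re}{\mathrm{Re} \, }

\begin{document}

\title[A Short Proof of the Damanik-Yuditskii Dichotomy]{A Short Proof of the Damanik-Yuditskii Dichotomy for Continuum Schr\"odinger Operators via Rigidity of the Abel Map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
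Damanik and Yuditskii proved a dichotomy for reflectionless Schr\"odinger operators on a class of Widom spectra with independent frequencies. If the Direct Cauchy Theorem (DCT) holds in the resolvent domain, then all of the potentials are almost periodic, and otherwise none of them is. The second alternative gives counterexamples to the Kotani-Last conjecture.

We give a short self-contained proof of this theorem. It uses no Jacobi matrices, no character-automorphic $H^2$ spaces, no invariant measures, and no existence theorem of inverse spectral theory. The main point is that the Abel map is homotopic to the identity, and this allows a single almost periodic potential to force its injectivity. We also prove directly that the Abel map is injective exactly when DCT holds.
\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

\subsection{Motivation and Background}

A bounded continuous function $q : \R \to \R$ defines a self-adjoint operator
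$$
L_q = - \frac{d^2}{dx^2} + q
$$
in $L^2(\R)$. We call $q$ almost periodic if its translates $T_x q = q(\cdot + x)$ form a relatively compact set in the uniform norm. For ergodic families of potentials, Kotani \cite{K84} showed that absolutely continuous spectrum forces the potentials to be reflectionless on it, and hence deterministic. For many years the only known examples were almost periodic, which suggested the following statement.

\begin{klc}
An ergodic family of operators $L_q$ can have absolutely continuous spectrum only if its potentials are almost periodic.
\end{klc}

Avila \cite{A15} disproved the conjecture by deforming periodic potentials. Independently, Volberg and Yuditskii \cite{VY14} disproved its analog for Jacobi matrices. They showed that, for suitable spectra, almost periodicity of the reflectionless operators is decided by whether the Cauchy formula holds for Smirnov functions in the resolvent domain. Damanik and Yuditskii \cite{DY16} established this dichotomy for the operators $L_q$, and their theorem is the subject of the present paper. A version for Dirac operators appears in \cite{DELL}. Damanik, Li, and Strungaru \cite{DLS} have since shown that almost periodicity survives in the weaker sense of Weyl.

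The proof in \cite{DY16} first turns the resolvent of $L_q$ into a Jacobi matrix. It then uses the correspondence from \cite{VY14} between reflectionless Jacobi matrices and intermediate character-automorphic Hardy spaces, and it follows the shift through the reproducing kernels of these spaces. To exclude almost periodicity it needs two further theorems of \cite{VY14}: the Abel map is injective over almost every character, and the resulting invariant measure has full support.

None of this is used here. We work with the Abel map $\cA$ on the torus of divisors and prove three statements.
\begin{enumerate}
\item $\cA$ is injective if and only if DCT holds (Proposition~\ref{p.dct}).
\item $\cA$ turns translation of the potential into a linear flow (Proposition~\ref{p.flow}).
\item If one potential is almost periodic, then $\cA$ is injective (Proposition~\ref{p.rigid}).
\end{enumerate}
The third statement has a purely topological proof, which replaces all of the measure theory and appears to be new. The first two statements are known, and our contribution is to prove them briefly from textbook facts.

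Several ingredients come from earlier work. Divisors and the trace formula are treated by Craig \cite{C89}. The Abel map, the functions $V_D$ below (up to a fixed factor), and part (a) of the theorem go back to Sodin and Yuditskii \cite{SY95, SY97}. Statement (1) is derived from Hardy space theory in \cite{SY97, Y11, VY14}, and (2) is treated without DCT in \cite{DY16, DLVY}. Lemma~\ref{l.smirnov}(a) is a case of \cite[Theorem~D]{SY97}. Our proof of it averages Jensen's formula in the manner of Cartan, as Christiansen \cite{C12} does to obtain bounded characteristic. In the proof of (1), the function $F - F^*$ extends a construction of Yuditskii \cite{Y11}, who also linked the failure of DCT to single-valued Blaschke products. Zhang \cite{Z26} uses DCT in a similar way to obtain uniqueness for matrix functions. Truncating a function and then correcting its character is the idea behind the Hayashi-Hasumi criterion for DCT \cite{H83}. Blaschke products with at most one zero per gap play a central role in \cite{CSYZ}, where DCT is also deduced, by another method, from almost periodicity of a sequence of extremal norms. Finally, obtaining surjectivity from a homotopy is a familiar device in the finite-gap theory, and the second half of the proof of (3) is close in spirit to \cite{HJ19}.

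\subsection{Setting and Main Result}

The setting is that of \cite{DY16}. Fix frequencies $0 < \omega_1 < \omega_2 < \cdots$ and heights $h_k > 0$ with
\begin{equation}\label{e.widom}
\lim_{k \to \infty} \omega_k < \infty, \qquad \sum_{k \ge 1} h_k < \infty.
\end{equation}
Let $\Pi$ be the open first quadrant with the slits $\{ \omega_k + iy : 0 < y \le h_k \}$ removed. Let $\Theta : \C_+ \to \Pi$ be the conformal map with $\Theta(-1) = 0$ and $\Theta(\lambda) \sim \sqrt{\lambda}$ as $\lambda \to -\infty$. It is continuous up to $\R$, and
$$
E := \Theta^{-1}([0,\infty)) = [-1,\infty) \setminus \bigcup_{k \ge 1} I_k, \qquad I_k = (\lambda_k^-, \lambda_k^+),
$$
where $-1 < \lambda_1^- < \lambda_1^+ < \lambda_2^- < \cdots$ and $\Theta$ maps the gap $I_k$ onto the $k$-th slit. As in \cite{DY16}, the comb is scaled so that $\lambda_k^\pm \to 0$. We put $\cD = \C \setminus E$ and write $E^\circ$ for the interior of $E$ in $\R$. The set $E \setminus E^\circ$ is countable.

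Let $\T = \R/\Z$. The spaces $\T^\infty$ and $\R^\infty$ carry the product topology. With $\omega = (\omega_k)_{k \ge 1}$, the frequencies are called independent if
\begin{equation}\label{e.indep}
\{ x \omega / \pi \bmod 1 : x \in \R \} \text{ is dense in } \T^\infty.
\end{equation}

We denote by $q(E)$ the set of bounded continuous real potentials $q$ for which $\sigma(L_q) = E$ and the half-line Weyl functions at the origin satisfy
\begin{equation}\label{e.refl}
m_+(\lambda + i0) = - \overline{m_-(\lambda + i0)} \quad \text{for almost every } \lambda \in E.
\end{equation}
This set is invariant under translations, since transfer matrices are real for real $\lambda$.

A holomorphic function in the unit disk $\D$ belongs to the Smirnov class $N_+$ if it is a quotient of bounded holomorphic functions with outer denominator. A function on a domain belongs to $N_+$ if its lift to the universal cover $\D$ does. Fix $\lambda_* < -1$. The map $z = 1/(\lambda - \lambda_*)$ sends $\cD$ onto a domain $\tilde \cD = \bar \C \setminus \tilde E$, where $\tilde E \subset \R$ is compact.

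\begin{defi}
The set $E$ satisfies DCT if
\begin{equation}\label{e.dct}
F(z) = \frac{1}{2\pi i} \int_{\tilde E} \frac{F(t + i0) - F(t - i0)}{t - z} \, dt, \qquad z \in \tilde \cD,
\end{equation}
holds for each single-valued $F \in N_+$ on $\tilde \cD$ that vanishes at $z = \infty$ and has Lebesgue integrable boundary values on both sides of $\tilde E$.
\end{defi}

\begin{theorem}[{\cite[Theorem~1.2]{DY16}}]\label{t.main}
Let $E$ arise from a comb satisfying \eqref{e.widom} and \eqref{e.indep}.
\begin{itemize}
\item[{\rm (a)}] If $E$ satisfies DCT, then all potentials in $q(E)$ are almost periodic.
\item[{\rm (b)}] If $E$ does not satisfy DCT, then no potential in $q(E)$ is almost periodic.
\end{itemize}
\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{s.2} attaches a divisor to each potential. Section~\ref{s.3} introduces the Abel map and proves (1). Section~\ref{s.4} proves (2) and (3), and Section~\ref{s.5} deduces the theorem. We assume only classical material: Weyl theory, the Smirnov class in the disk, Green functions, Pontryagin duality, and the Schauder-Tychonoff fixed point theorem.

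\section{Connecting Reflectionless Potentials with Divisors}\label{s.2}

We use the following facts from Weyl theory; see \cite[Chapter~9]{T14}. For $\lambda \notin \sigma(L_q)$, the equation $-u'' + qu = \lambda u$ has non-trivial solutions $u_\pm(\cdot,\lambda)$ that are square-integrable near $\pm \infty$. They can be chosen locally holomorphic in $\lambda$, and their Wronskian $W = u_+ u_-' - u_+' u_-$ does not vanish. The functions
\begin{equation}\label{e.weyl}
m_\pm(x,\lambda) = \pm \frac{u_\pm'(x,\lambda)}{u_\pm(x,\lambda)}, \qquad g(x,\lambda) = \frac{-1}{m_+(x,\lambda) + m_-(x,\lambda)} = \frac{u_+(x,\lambda) u_-(x,\lambda)}{W(\lambda)}
\end{equation}
are Herglotz functions of $\lambda$. By this we mean that they map $\C_+$ into itself and commute with complex conjugation. The function $g$ is positive below the spectrum, and
\begin{equation}\label{e.masym}
m_\pm(x,\lambda) = - \sqrt{-\lambda} - \frac{q(x)}{2 \sqrt{-\lambda}} + o(|\lambda|^{-1/2}), \qquad \lambda \to -\infty.
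\end{equation}
The pair $m_\pm = m_\pm(0,\cdot)$ determines $q$ (the Borg-Marchenko theorem). It converges locally uniformly in $\C_+$ when the potentials converge uniformly.

A divisor is a sequence $D = \{ (\lambda_k, \varepsilon_k) \}_{k \ge 1}$ with $\lambda_k \in \bar I_k$ and $\varepsilon_k = \pm 1$, where the sign is disregarded if $\lambda_k$ is an endpoint. We identify $D$ with the point $(\theta_k)_{k \ge 1}$ of $\T^\infty$ given by
$$
\theta_k = \frac{\varepsilon_k}{2} \cdot \frac{\lambda_k^+ - \lambda_k}{\lambda_k^+ - \lambda_k^-} \in \left[ -\tfrac12, \tfrac12 \right].
$$
Thus $-D$ is obtained from $D$ by reversing all signs. Put
\begin{equation}\label{e.gD}
g_D(\lambda) = \frac{1}{2 \sqrt{-1-\lambda}} \prod_{k \ge 1} \frac{\lambda - \lambda_k}{\sqrt{(\lambda - \lambda_k^-)(\lambda - \lambda_k^+)}},
\end{equation}
where $\Re \sqrt{-1-\lambda} > 0$ and each factor of the product tends to $1$ at infinity. The gaps have finite total length, so $g_D$ is holomorphic in $\cD$ and depends continuously on $D$. It is the Herglotz function with boundary argument $\pi/2$ on $E^\circ$, $\pi$ on the intervals $(\lambda_k^-, \lambda_k)$, and $0$ on the remaining open intervals. Its zeros are the points $\lambda_k$ that lie in open gaps, and they are simple. It extends continuously and without zeros to each side of $E^\circ$. Uniformly in $D$ and $|\lambda| \ge 2$,
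\begin{equation}\label{e.gasym}
2 \sqrt{-\lambda} \, g_D(\lambda) = 1 + \frac{Q(D)}{2\lambda} + O(|\lambda|^{-2}), \qquad Q(D) := -1 + \sum_{k \ge 1} (\lambda_k^- + \lambda_k^+ - 2 \lambda_k).
\end{equation}
The function $Q$ is continuous on $\T^\infty$. On $E^\circ$ the modulus $|g_D| = \Im g_D$ is $\pi$ times the density of a locally finite measure. Together with \eqref{e.gasym}, this gives
\begin{equation}\label{e.gint}
\int_E \frac{|g_D(\lambda + i0)|}{\lambda - \lambda_*} \, d\lambda < \infty.
\end{equation}

\begin{lemma}\label{l.divisor}
For $q \in q(E)$, there is a unique divisor $D = D(q)$ such that $g(0,\cdot) = g_D$ and the zeros of $u_\pm(0,\cdot)$ in $\cD$ are the points $\lambda_k \in I_k$ with $\varepsilon_k = \pm 1$. These zeros are simple, and they are the poles of $m_\pm$ in $\cD$. Moreover, $q(0) = Q(D)$.
\end{lemma}

\begin{proof}
By \eqref{e.refl}, the function $g(0,\cdot)$ has argument $\pi/2$ almost everywhere on $E$. It is real and increasing on $I_k$, so there is a unique $\lambda_k \in \bar I_k$ such that it is negative on $(\lambda_k^-, \lambda_k)$ and positive on $(\lambda_k, \lambda_k^+)$. The boundary argument determines a Herglotz function up to a positive factor. Comparing \eqref{e.masym} with \eqref{e.gasym}, we get $g(0,\cdot) = g_D$ and $q(0) = Q(D)$. By \eqref{e.weyl}, each zero of $g_D$ is a simple zero of exactly one of the functions $u_\pm(0,\cdot)$, and these functions have no other zeros. This defines the signs.
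\end{proof}

\begin{lemma}\label{l.injective}
The map $q \mapsto D(q)$ is injective. If $q_n \in q(E)$ and $q_n \to q$ uniformly, then $q \in q(E)$ and $D(q_n) \to D(q)$.
\end{lemma}

\begin{proof}
Let $D = D(q)$ and let $\nu_\pm$ be the Herglotz measures of $m_\pm$. Their sum $\nu$ is the measure of $-1/g_D$. It is absolutely continuous on $E^\circ$, so \eqref{e.refl} gives $\nu_+ = \nu_- = \nu/2$ there. Outside $E$, the measure $\nu$ consists of atoms at the points $\lambda_k \in I_k$, and $\varepsilon_k$ tells us to which of $\nu_\pm$ each atom belongs.

At each point $p$ of the countable set $E \setminus E^\circ$ we have $|g_D(p + iy)| \ge c \sqrt{y}$ for small $y > 0$, so $\nu$ has no atom at $p$. For $p \neq 0$ this bound is clear from \eqref{e.gD}. For $p = 0$, the $k$-th factor at $\lambda = iy$ has modulus at least $|\lambda - \lambda_{k+1}^-|^{1/2} |\lambda - \lambda_k^-|^{-1/2}$, and the product of these quantities telescopes. Thus $D$ determines $\nu_\pm$. By \eqref{e.masym} it determines $m_\pm$, and hence $q$.

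Now let $q_n \to q$ uniformly, and let $D$ be any limit point of $D(q_n)$. Then $\sigma(L_q) = E$ and $g(0,\cdot) = g_D$, and the measures $\nu_\pm$ of $q$ are the vague limits of those of $q_n$. Hence $\nu_+ = \nu_-$ on $E^\circ$, while $m_+ + m_- = -1/g_D$ is purely imaginary there. This gives \eqref{e.refl}. Suppose $D$ has $\lambda_k \in I_k$ and $\varepsilon_k = \pm 1$. Along the subsequence defining $D$, the measures $\nu_\mp$ of $q_n$ eventually vanish on $I_k$, and so does their limit. Therefore $D = D(q)$.
\end{proof}

\section{The Description of DCT in Terms of the Abel Map}\label{s.3}

\subsection{Function Theory in $\cD$}

Put $M = \Im \Theta$ in the closed upper half-plane and extend it by $M(\bar \lambda) = M(\lambda)$. We have $\Re \Theta = \omega_k$ on $I_k$ and $\Re \Theta = 0$ on $(-\infty,-1)$, so $M$ is positive and harmonic in $\cD$. It is continuous on $\C$, it vanishes on $E$, and $M \le h_k$ on $I_k$. The Herglotz function $\Theta^2$ is real on $\R \setminus [-1,0]$. Thus $\Theta^2 = \lambda + O(1)$ at infinity, and
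\begin{equation}\label{e.Masym}
M(\lambda) = \Re \sqrt{-\lambda} + O(1), \qquad \lambda \in \C.
\end{equation}

Each point of $E \cup \{ \infty \}$ lies on a non-degenerate arc of this set, so it is regular for the Dirichlet problem. Let $G(\lambda,p)$ be the Green function of $\cD$, extended by zero to $E$ in both variables. If $\lambda$ ranges over a compact subset of $\cD$, the maximum principle gives $G(\lambda,\cdot) \le C M$ outside a compact neighborhood of that subset. Hence, locally uniformly in $\lambda \in \cD$,
\begin{equation}\label{e.green}
\sup_{p \in I_k} G(\lambda,p) = O(h_k), \qquad k \to \infty.
\end{equation}

Let $\Lambda : \D \to \cD$ be a universal covering map with $\Lambda(0) = i$. We identify functions on $\cD$, possibly multivalued, with their lifts. Branches are fixed in $\C \setminus [-1,\infty)$ and continued from there. The two sides of $E^\circ$ lift to open arcs of $\partial \D$ across which $\Lambda$ extends conformally. These arcs cover almost all of $\partial \D$, because a countable set has harmonic measure zero. So ``almost everywhere on $\partial \D$'' and ``almost everywhere on both sides of $E$'' have the same meaning.

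By Myrberg's formula, $e^{-G(\cdot,p)}$ is the modulus of the Blaschke product with zero set $\Lambda^{-1}(p)$; see \cite{P76}. For $p \in \bar I_k$ we call this product $B_p$ and normalize it by $B_p(\lambda_*) > 0$. In particular, $B_p = 1$ if $p$ is an endpoint.

We need three facts about the disk; see \cite[Chapter~2]{D70}.
\begin{itemize}
\item[(N1)] If $f \in N_+$, then $\log^+ |f| \in L^1(\partial \D)$ and $\sup_\D |f| = \|f\|_{L^\infty(\partial \D)}$.
\item[(N2)] A holomorphic $f$ is in $N_+$ if the functions $\log^+ |f(r \, \cdot)|$, $r < 1$, are uniformly integrable on $\partial \D$.
\item[(N3)] If $f$ is holomorphic and $Bf$ is bounded for a Blaschke product $B$, then $f$ is bounded.
\end{itemize}

Call a Herglotz function \emph{admissible} if it is meromorphic in $\cD$ and has at most one pole in each component of $\R \setminus E$. Examples are $\lambda$, $g_D$, and $m_\pm(x,\cdot)$ for $q \in q(E)$.

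\begin{lemma}\label{l.smirnov}
{\rm (a)} If $m$ is admissible, then $Bm \in N_+$ for some Blaschke product $B$.

{\rm (b)} Let $f$ be holomorphic in $\D$. If $|Bf| \le C \prod_{j=1}^J (1 + |m_j|)$ for a Blaschke product $B$ and admissible functions $m_1, \dots, m_J$, then $f \in N_+$.
\end{lemma}

\begin{proof}
(a) For $t \in \R \cup \{ \infty \}$, put $N(t) = \sum_{m(p) = t} G(i,p)$. The solutions of $m(p) = t$ are real and simple. Each component of $\R \setminus E$ contains at most two of them, since $m$ increases between poles. So $N$ is bounded, by \eqref{e.green} and \eqref{e.widom}. As $|t| \to \infty$, exactly one solution approaches each pole, and the others approach the ends of their components, where $G(i,\cdot)$ tends to zero. By dominated convergence, $N(t) \to N(\infty)$.

Write $\langle \cdot \rangle_r$ for the mean over the circle $|\zeta| = r$ in $\D$. For real $t \neq 0$, the formulas of Jensen and Myrberg give
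$$
\big\langle \log |1 - m/t| \big\rangle_r \le \log |1 - m(i)/t| + N(t) - N_r,
$$
where $N_r = \sum_{m(\Lambda(\zeta)) = \infty} \log^+ (r/|\zeta|)$ increases to $N(\infty)$ as $r \to 1$. We integrate against the probability measure $d\mu_n(t) = n \, dt / (\pi (n^2 + t^2))$. By the Poisson formula,
$$
\int \log |1 - w/t| \, d\mu_n(t) = \log |1 \mp i w/n| \quad \text{if } \pm \Im w \ge 0,
$$
and this quantity lies between $\log^+ |w/n|$ and $\log(1 + |w|/n)$. Therefore
$$
\limsup_{r \to 1} \big\langle \log^+ |m/n| \big\rangle_r \le \log \Big( 1 + \frac{|m(i)|}{n} \Big) + \int N \, d\mu_n - N(\infty),
$$
and the right-hand side tends to zero as $n \to \infty$. Let $B$ be the Blaschke product over the poles of $m \circ \Lambda$. The means of the subharmonic function $\log^+ |Bm/n|$ increase with $r$, so $\sup_r \langle \log^+ |Bm/n| \rangle_r \to 0$. This is the uniform integrability required in (N2).

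(b) By (a), there are Blaschke products $B_j$ and bounded outer functions $w_j$ such that $w_j B_j m_j$ is bounded. Then $B f \prod_j w_j B_j$ is bounded. By (N3), so is $f \prod_j w_j$.
\end{proof}

\subsection{The Abel Map}

Let $\gamma_k$ be a positively oriented circle with real center that passes through $\lambda_*$ and a point of $I_k$. These loops generate the fundamental group of $\cD$. Suppose $f$ is a multivalued meromorphic function with single-valued modulus. Continuation along $\gamma_k$ multiplies $f$ by a constant $e^{2\pi i \alpha_k(f)}$, and we call $\alpha(f) = (\alpha_k(f)) \in \T^\infty$ the character of $f$. The function is single-valued exactly when $\alpha(f) = 0$. For example, $e^{ix\Theta}$ has modulus $e^{-xM}$, and its argument changes by $-x\omega_k$ along each half of $\gamma_k$. Hence
\begin{equation}\label{e.chartheta}
\alpha(e^{ix\Theta}) = - x \omega / \pi.
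\end{equation}

Let $\eta_k(p)$ be the harmonic measure of $E \cap [-1, \lambda_k^-]$ in $\cD$ at the point $p$. It extends continuously to $\C$, with the value $1$ on this set and the value $0$ on the rest of $E$. For a divisor $D$, put
$$
b_{kj}(\theta_j) = \frac{\varepsilon_j}{2} \big( \eta_k(\lambda_j) - \eta_k(\lambda_j^+) \big) - \delta_{kj} \theta_j, \qquad b_k(D) = \sum_{j \ge 1} b_{kj}(\theta_j).
$$
Each $b_{kj}$ is continuous and odd on $[-\frac12, \frac12]$, and
\begin{equation}\label{e.bzero}
b_{kj}(0) = b_{kj}(\pm \tfrac12) = 0.
\end{equation}
The maximum principle gives $\eta_k \le C_k M$ outside $\gamma_k$, so $|b_{kj}| \le C_k h_j$ for $j > k$. Thus $b = (b_k)$ is a continuous map from $\T^\infty$ to $\R^\infty$. The Abel map is
\begin{equation}\label{e.abel}
\cA : \T^\infty \to \T^\infty, \qquad \cA(D) = D + b(D) \bmod 1.
\end{equation}
It is continuous, and $\cA(-D) = -\cA(D)$.

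By \eqref{e.green}, the product $B_D = \prod_k B_{\lambda_k}^{\varepsilon_k}$ converges and is a quotient of two Blaschke products. The function $g_D B_D$ has no poles, and all its zeros are double. So
$$
V_D = \sqrt{g_D B_D}, \qquad V_D(\lambda_*) > 0,
$$
is holomorphic in $\D$ and has single-valued modulus. Note that $V_D V_{-D} = g_D$.

\begin{lemma}\label{l.characters}
We have $\alpha_k(B_D) = -2 \cA_k(D)$ and $\alpha_k(V_D) = \frac12 - \cA_k(D)$ modulo $1$.
\end{lemma}

\begin{proof}
Choose $\gamma_k$ so that it avoids $\lambda_k$, and let $1_k$ be the indicator function of the disk it bounds. As a distribution on $\C$, the Laplacian of $-G(\cdot,p)/2\pi$ is the unit mass at $p$ minus the harmonic measure at $p$. So the argument of $B_p$ increases along $\gamma_k$ by $2\pi (1_k(p) - \eta_k(p))$. For $j \neq k$ we have $1_k(\lambda_j) = \eta_k(\lambda_j^+)$, while $\eta_k(\lambda_k^+) = 0$. Hence the argument of $B_D$ increases by $2\pi$ times
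$$
\varepsilon_k 1_k(\lambda_k) - 2 \big( \theta_k + b_k(D) \big).
$$
By \eqref{e.gD}, the argument of $g_D$ increases by $2\pi (1_k(\lambda_k) - 1)$. Since $(1 + \varepsilon_k) 1_k(\lambda_k)$ is even, both claims follow.
\end{proof}

\begin{lemma}\label{l.fixed}
If $\beta : \R^\infty \to \R^\infty$ is continuous and each coordinate $\beta_k$ is bounded, then $t \mapsto t + \beta(t)$ maps $\R^\infty$ onto itself.
\end{lemma}

\begin{proof}
Given $s \in \R^\infty$, the map $t \mapsto s - \beta(t)$ sends the compact convex set $\{ t : |t_k - s_k| \le \sup |\beta_k| \text{ for all } k \}$ into itself. It has a fixed point by the Schauder-Tychonoff theorem.
\end{proof}

In particular, $\cA$ is onto. Here is a second consequence. For $t \in \R^\infty$, let $D_t$ be the divisor whose coordinate $\theta_j$ is half the fractional part of $t_j$. All of its signs can be taken to be $+1$, so $B_{D_t}$ is a Blaschke product. By \eqref{e.bzero}, the map $t \mapsto b(D_t)$ is continuous, and $-\alpha(B_{D_t}) = t + 2b(D_t) \bmod 1$. Thus:
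\begin{equation}\label{e.allchar}
\text{every character is that of } B_D \text{ for some } D \text{ with all signs } {+1}.
\end{equation}

\subsection{Injectivity of the Abel Map}

\begin{prop}\label{p.dct}
The set $E$ satisfies DCT if and only if $\cA$ is injective.
\end{prop}

\begin{proof}
Assume DCT, and let $\cA(D) = \cA(D')$. By Lemma~\ref{l.characters}, the functions
$$
F = V_D V_{-D'}, \qquad F^* = V_{-D} V_{D'}
$$
are single-valued. They commute with complex conjugation, because their moduli are symmetric and they are positive at $\lambda_*$. We have $F F^* = g_D g_{D'}$. Almost everywhere on both sides of $E$, this product is negative and $|F|^2 = |F^*|^2 = |g_D g_{D'}|$. Hence $F^* = - \bar F$ there. So $F - F^*$ has real boundary values, and by symmetry they are the same on the two sides of $E$.

Consider $f = (\lambda - \lambda_*)(F - F^*)$. We have $|F|^2 = |g_D g_{D'} B_D / B_{D'}|$, and similarly for $F^*$. Thus, for a suitable Blaschke product $B$,
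$$
|Bf| \le C (1 + |\lambda|)(1 + |g_D|)(1 + |g_{D'}|),
$$
and $f \in N_+$ by Lemma~\ref{l.smirnov}. As a function of $z$, it vanishes at infinity. Its boundary values are integrable, by \eqref{e.gint} and $|dz| = |d\lambda| / (\lambda - \lambda_*)^2$. They have no jump, so \eqref{e.dct} gives $f = 0$.

It follows that $|B_D / B_{D'}| = |F/F^*| = 1$, so $B_D$ and $B_{D'}$ have the same zeros and poles. For each $j$, therefore, either $\theta_j = \theta_j'$ or both lie in $\{ 0, \pm \frac12 \}$. By \eqref{e.bzero} we get $b(D) = b(D')$, and then $D = D'$ by \eqref{e.abel}.

Conversely, assume that $\cA$ is injective, and let $F$ be as in the definition of DCT. Let $w_n$ be the outer function with $w_n(0) > 0$ and $|w_n| = \min \{ 1, n/|F| \}$ on $\partial \D$. Its modulus is single-valued on $\cD$, and $|w_n F| \le n$ by (N1). Since $\log^+ |F|$ is integrable on $\partial \D$, we have $w_n \to 1$ locally uniformly in $\D$. Hence $\alpha(w_n) \to 0$.

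By \eqref{e.allchar}, there are divisors $D_n$ with all signs $+1$ such that $\Phi_n = w_n B_{D_n}$ is single-valued. Then $2\cA(D_n) = \alpha(w_n) \to 0$. Every limit point $D$ of the sequence $D_n$ thus satisfies $\cA(D) = \cA(-D)$. Injectivity gives $D = -D$, which means that all $\lambda_k$ are endpoints. By \eqref{e.green} and dominated convergence, $|B_{D_n}| \to 1$ pointwise in $\D$.

After multiplying $\Phi_n$ by a unimodular constant, we therefore have $|\Phi_n| \le 1$ and $\Phi_n \to 1$ at the center of $\D$. This forces $\Phi_n \to 1$ in $L^2(\partial \D)$, and hence almost everywhere along a subsequence. The function $\Phi_n F$ is bounded and vanishes at $z = \infty$. It satisfies \eqref{e.dct}, as one sees by applying the Cauchy formula outside thin rectangles around $\tilde E$ and using bounded convergence. Dominated convergence now gives \eqref{e.dct} for $F$.
\end{proof}

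\section{The Motion of the Divisor Under Translations of the Potential}\label{s.4}

\begin{prop}\label{p.flow}
For $q \in q(E)$ and $x \in \R$, we have
$$
\cA(D(T_x q)) = \cA(D(q)) - x \omega / \pi.
$$
\end{prop}

\begin{proof}
Write $D(y) = D(T_y q)$, so that $g(y,\cdot) = g_{D(y)}$. Fix $x$ and consider the single-valued meromorphic functions
$$
\psi_\pm(\lambda) = \frac{u_\pm(x,\lambda)}{u_\pm(0,\lambda)}, \qquad \Psi = \frac{\psi_+}{\psi_-}
$$
on $\cD$. By \eqref{e.weyl}, we have $\psi_+ \psi_- = g_{D(x)} / g_{D(0)}$. By Lemma~\ref{l.divisor}, the function $\Psi$ has the same zeros and poles as $B_{D(x)} / B_{D(0)}$. Hence
$$
R = \Psi \, e^{-2ix\Theta} \, B_{D(0)} / B_{D(x)}
$$
is holomorphic and zero-free in $\D$. We claim that $|R| = 1$.

Expanding $u_\pm$ in the fundamental solutions at $0$, we obtain $\psi_\pm = c \pm m_\pm(0,\cdot) s$, where $c$ and $s$ are entire in $\lambda$ and real on $\R$. By \eqref{e.refl}, it follows that $\psi_+ = \overline{\psi_-}$ almost everywhere on $E$. So $|R| = 1$ almost everywhere on $\partial \D$.

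Expanding at $x$ instead, we obtain an expression of the same kind for $1/\psi_\pm$ in terms of $m_\pm(x,\cdot)$. Therefore, for $|\lambda| \le 2$,
\begin{equation}\label{e.psibound}
\big( |\Psi| e^{2xM} \big)^{\pm 1} \le C \big( 1 + |m_\pm(0,\lambda)| \big) \big( 1 + |m_\mp(x,\lambda)| \big).
\end{equation}
For non-real $\lambda$, we have $\partial_y \log (u_+/u_-) = m_+(y,\lambda) + m_-(y,\lambda) = -1/g_{D(y)}(\lambda)$. If $|\lambda| \ge 2$, then \eqref{e.gasym} and \eqref{e.Masym} give
$$
\log |\Psi(\lambda)| = - \Re \int_0^x \frac{dy}{g_{D(y)}(\lambda)} = -2x M(\lambda) + O(1).
$$
So \eqref{e.psibound} holds throughout $\cD$. By Lemma~\ref{l.smirnov}, both $R$ and $1/R$ are in $N_+$, and (N1) proves the claim.

Since $\psi_+^2 = \Psi g_{D(x)} / g_{D(0)}$, the claim shows that $\psi_+$ is a constant multiple of $e^{ix\Theta} V_{D(x)} / V_{D(0)}$. But $\psi_+$ is single-valued. The proposition now follows from \eqref{e.chartheta} and Lemma~\ref{l.characters}.
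\end{proof}

\begin{prop}\label{p.rigid}
Assume \eqref{e.indep}. If $q(E)$ contains an almost periodic potential, then $\cA$ is injective.
\end{prop}

\begin{proof}
Let $q \in q(E)$ be almost periodic, and let $K$ be the uniform closure of its translates. As usual, $K$ is a compact abelian group, and $x \mapsto T_x q$ is a continuous homomorphism with dense image. By Lemma~\ref{l.injective}, we have $K \subseteq q(E)$, and $D : K \to \T^\infty$ is continuous and injective. Define
$$
\chi : K \to \T^\infty, \qquad \chi(v) = \cA(D(v)) - \cA(D(q)).
$$
Proposition~\ref{p.flow} gives $\chi(T_x q) = -x\omega/\pi$. So $\chi$ is a continuous homomorphism, and it is onto by \eqref{e.indep}. It suffices to show that $D$ is onto and that $\chi$ is injective. Let $\hat K$ be the group of continuous homomorphisms $K \to \T$.

We first show that $D$ is onto. Since $\chi$ is onto, its coordinates $\chi_k \in \hat K$ are linearly independent over $\Z$. The group of finitely supported real sequences is divisible. So there is a homomorphism $\ell$ from $\hat K$ into this group that sends $\chi_k$ to the $k$-th unit vector. For $t \in \R^\infty$, the map $\xi \mapsto \ell(\xi) \cdot t \bmod 1$ is a character of $\hat K$. By Pontryagin duality, it is evaluation at a point $v_t \in K$. Each $\ell(\xi)$ has finite support, so $v_t$ depends continuously on $t$. Moreover, $\chi(v_t) = t \bmod 1$. Hence, by \eqref{e.abel},
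$$
D(v_t) = \cA(D(q)) + t - b(D(v_t)) \bmod 1.
$$
By Lemma~\ref{l.fixed}, the right-hand side takes every value in $\T^\infty$. Thus $D : K \to \T^\infty$ is a homeomorphism.

We now show that $\chi$ is injective. Every continuous map $\T^\infty \to \T$ has the form $\theta \mapsto n \cdot \theta + r(\theta) \bmod 1$, where $n$ is a finitely supported integer sequence and $r$ is continuous and real-valued. Indeed, this is standard for finite-dimensional tori, and by uniform continuity the given map is within $1/4$ of one that depends on finitely many coordinates.

Given $\xi \in \hat K$, apply this to $\xi \circ D^{-1}$. By \eqref{e.abel}, we find that the element $\xi - n \cdot \chi$ of $\hat K$ equals $\rho \bmod 1$ for some continuous $\rho : K \to \R$. Its value at $T_x q$ is $\kappa x \bmod 1$ for some $\kappa \in \R$. The function $\rho(T_x q) - \kappa x$ is then continuous and integer-valued, hence constant. As $\rho$ is bounded, $\kappa = 0$, and by density $\xi = n \cdot \chi$. So every element of $\hat K$ vanishes on the kernel of $\chi$, and this kernel is trivial.
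\end{proof}

\section{Proof of the Main Theorem}\label{s.5}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a) Suppose $E$ satisfies DCT. By Proposition~\ref{p.dct} and Lemma~\ref{l.fixed}, the Abel map is a continuous bijection of $\T^\infty$, and hence a homeomorphism. For $q \in q(E)$, Lemma~\ref{l.divisor} and Proposition~\ref{p.flow} give
$$
q(x) = Q(D(T_x q)) = (Q \circ \cA^{-1}) \big( \cA(D(q)) - x\omega/\pi \big).
$$
So $q$ is the restriction of a continuous function on $\T^\infty$ to an orbit of a linear flow, and it is almost periodic.

(b) If some $q \in q(E)$ is almost periodic, then $\cA$ is injective by Proposition~\ref{p.rigid}. By Proposition~\ref{p.dct}, the set $E$ then satisfies DCT.
\end{proof}

\begin{remark}
The independence of the frequencies was used only in Proposition~\ref{p.rigid}. At no point did we have to construct a potential with a given divisor: in that proposition, the almost periodic potential supplies all divisors through its hull. To pass from Theorem~\ref{t.main} to counterexamples to the Kotani-Last conjecture, one applies part (b) to a set for which DCT fails. For that step we refer to \cite[Corollary~1.3]{DY16}.
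\end{remark}

\end{document}
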